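\documentclass{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{thmB}{Theorem~B}
\numberwithin{equation}{section}

\def\irr#1{\mathrm{Irr}(#1)}
\def\cent#1#2{\mathrm{C}_{#1}(#2)}

\begin{document}

\title[Diameter three]{A short construction of character degree graphs of diameter three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{primary 20C15}
\keywords{character degree graph, solvable groups, fully ramified characters}

\begin{abstract}
Dolfi, Hafezieh and Spiga proved that, in a character degree graph of diameter three of a solvable group, one of the two extreme sets of vertices can have any prescribed size while the other is arbitrarily large. We give a short proof, based on a $p$-group of class three whose non-principal central characters are all fully ramified. The same groups answer three questions of these authors. We also give a short proof of their inequality for graphs of diameter three.
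\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{character degree graph} $\Delta(G)$ of a finite group $G$ has as vertices the primes dividing the degree of some irreducible complex character of $G$. Two vertices are joined when their product divides such a degree. When $G$ is solvable, P\'alfy~\cite{palfy1} showed that any three vertices span an edge, so that a connected $\Delta(G)$ has diameter at most three. The first solvable group attaining this bound is due to Lewis~\cite{lewis1}. Dugan extended his example in her thesis~\cite{dugan}; see~\cite{LS} for an account and for recent applications.

Suppose that $G$ is solvable and that $\Delta=\Delta(G)$ has diameter three. Such groups were studied by Casolo, Dolfi, Pacifici and Sanus~\cite{CDPS} and by Sass~\cite{sass}. There is exactly one prime $p$ for which a Sylow $p$-subgroup $P$ of $G$ is non-abelian, and $P$ is normal. The graph $\Delta(G/\gamma_3(P))$, where $\gamma_3(P)=[P',P]$, has the same vertices as $\Delta$ and has two components $\pi_0$ and $\pi_1$, labelled so that $p\in\pi_1$. As in~\cite{DHS}, let $\beta_\Delta$ consist of the primes in $\pi_0$ having a $\Delta$-neighbor in $\pi_1$, let $\gamma_\Delta$ consist of the primes in $\pi_1$ having a $\Delta$-neighbor in $\pi_0$, and put
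$$\alpha_\Delta=\pi_0\setminus\beta_\Delta,\qquad \delta_\Delta=\pi_1\setminus\gamma_\Delta .$$

The main theorem of Dolfi, Hafezieh and Spiga~\cite[Theorem~A]{DHS} is the first assertion below. The second comes with our proof.

\begin{thmA}
Given positive integers $a$ and $b$, some solvable group $G$ has a graph $\Delta=\Delta(G)$ of diameter three with $|\alpha_\Delta|=a$ and $|\delta_\Delta|\ge b$. Moreover, given a positive integer $c$, one can also arrange that $|\beta_\Delta|=c$ and that $P$ has nilpotency class three.
\end{thmA}

All the examples in~\cite{DHS} have $|\beta_\Delta|=1$. Questions~1.1, 1.2 and~1.3 there ask, respectively, whether $|\beta_\Delta|$ is bounded by the number of primes below the class of $P$, whether $|\beta_\Delta|\ge2$ can occur, and whether $|\alpha_\Delta|/|\pi_0|\to1$ as $|\pi_0|\to\infty$. To our knowledge these were open. By Theorem~A, the answers are no, yes and no.

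The outline of our groups is that of~\cite{lewis1} and~\cite{DHS}: a semilinear group acts on a $p$-group $P=P_1>P_2>P_3>1$ whose three layers are copies of a finite field. In those papers $P$ comes from a skew polynomial ring, following Isaacs~\cite{isaacs1}, and commutation induces the pairing
$$P/P_2\times P_2/P_3\to P_3,\qquad (x,y)\mapsto xy^p-x^{p^2}y .$$
For fixed $x\neq0$, its image is only a hyperplane. The characters of $P_3$ having such a hyperplane as kernel are not fully ramified, and most of the proof in~\cite{DHS} is spent on the characters above them.

We use a different group $P$, for which the pairing is $(x,y)\mapsto xy$. The exceptional characters then disappear, and all the inertia subgroups that we need are found in one lemma. We determine the graph only, whereas~\cite{DHS} also finds the multiplicities of the degrees of its groups.

Some other ingredients are not new. The quotient $P/P_3$ is the same as in~\cite{DHS}, and its characters are known from~\cite{HO,riedl}; we prove the little that we need. The vanishing argument for $P_3$ is the usual one for Camina pairs~\cite{camina}. Fully ramified central characters, fixed by part of the multiplicative group of the field, play a similar role in Lewis' bowtie example of diameter two~\cite[Example~7.1]{lewis5} and in its generalization~\cite{LLRS}. Besides textbook character theory, our proof of Theorem~A uses only Dirichlet's theorem on primes in arithmetic progressions.

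We also reprove the second result of~\cite{DHS}.

\begin{thmB}
If $G$ is solvable and $\Delta=\Delta(G)$ has diameter three, then
$$|\gamma_\Delta|\ge 2^{|\beta_\Delta|}\left(2^{|\alpha_\Delta|}-1\right)+1.$$
\end{thmB}

Like the original, this proof starts from the structure theorem of~\cite{CDPS}, and it uses counting arguments from~\cite{palfy2} and~\cite[Lemma~3.5]{CDPS}. It is shorter because the number of certain Sylow subgroups divides all the relevant degrees at once, so that the layers of $P$ below $\gamma_3(P)$ never have to be examined.

\section{Preliminaries}\label{preliminaries}

We write $\pi(k)$ for the set of prime divisors of an integer $k$, and $[g,g']=g^{-1}g'^{-1}gg'$. If $A$ acts on $N$ and $\theta\in\irr N$, then $I_A(\theta)$ is the stabilizer of $\theta$ in $A$. If $N\unlhd G$, then $\irr{G|\theta}$ is the set of irreducible characters of $G$ lying over $\theta$. We shall use Ito's theorem~\cite[Theorem~6.15]{isaacs}: irreducible character degrees divide the index of any abelian normal subgroup. The next two lemmas are standard.

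\begin{lemma}\label{degrees}
Let $G=P\rtimes K$ with $\gcd(|P|,|K|)=1$, let $\theta\in\irr P$ and let $I=I_K(\theta)$. The degrees of the characters in $\irr{G|\theta}$ are precisely the numbers $\theta(1)\,|K:I|\,\psi(1)$ with $\psi\in\irr I$.
\end{lemma}

\begin{proof}
By coprimality, $\theta$ extends to $PI$. Now apply Gallagher's theorem and the Clifford correspondence. See~\cite[Corollary~8.16, Corollary~6.17, Theorem~6.11]{isaacs}.
\end{proof}

\begin{lemma}\label{vanish}
Let $\theta\in\irr P$ and $g,g'\in P$. If $[g,g']$ acts as a scalar $\omega\neq1$ in a representation affording $\theta$, then $\theta(g)=0$.
\end{lemma}

\begin{proof}
We have $\theta(g)=\theta(g^{g'})=\theta(g[g,g'])=\omega\,\theta(g)$.
\end{proof}

\section{A construction}\label{construction}

Let $p\equiv1\pmod 4$ be a prime and let $m,s>1$ be coprime odd integers. Set
$$n=ms,\qquad d=\gcd(p+2,\,p^n-1),\qquad e=(p^n-1)/d,$$
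and assume that
\begin{equation}\label{condition}
\gcd\bigl(n,\,p(p^n-1)\bigr)=1,\qquad \gcd(d,e)=1,\qquad p\text{ has order }m\text{ modulo }d.
\end{equation}
Such numbers are produced in Section~\ref{numbers}.

Let $F$ be the field with $p^n$ elements and $F_p$ its prime field. For $x,y,z\in F$, denote by $(x,y,z)$ the permutation
$$(\xi,\eta)\longmapsto(\xi+x,\ \eta+x^p\xi^2+y\xi+z)$$
of $F\times F$. Composing from left to right, we find
\begin{equation}\label{law}
(x,y,z)(x',y',z')=(x+x',\ y+y'+2xx'^p,\ z+z'+xy'+x^2x'^p),
\end{equation}
so these permutations form a group $P$ of order $p^{3n}$. Comparing the products in the two orders gives
\begin{align}
[(x,y,z),(x',y',z')]&=(0,\ 2(xx'^p-x^px'),\ \ast),\label{comm1}\\
[(x,y,z),(0,y',z')]&=(0,\ 0,\ xy').\label{comm2}
\end{align}
Put $P_1=P$, $P_2=\{(0,y,z)\mid y,z\in F\}$, $P_3=\{(0,0,z)\mid z\in F\}$ and $P_4=1$. Then $P_i/P_{i+1}$ is central in $P/P_{i+1}$, and we identify it with the additive group of $F$ through the $i$-th coordinate. Taking $x=1$ and $x'\notin F_p$ in~\eqref{comm1} shows that $P/P_3$ is non-abelian. Hence~\eqref{comm2} gives $\gamma_3(P)=P_3$, and $P$ has class three.

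Let $C=F^\times$, $H=\mathrm{Gal}(F/F_p)$ and $K=C\rtimes H$. By~\eqref{law}, the rules
$$(x,y,z)^t=(tx,\ t^{p+1}y,\ t^{p+2}z),\qquad (x,y,z)^h=(x^h,y^h,z^h)\qquad(t\in C,\ h\in H)$$
define an action of $K$ on $P$ by automorphisms. Our group is the solvable group
$$G=P\rtimes K.$$
By~\eqref{condition}, $|K|$ is coprime to $p$ and $C=D\times E$, where
$$D=\{t\in C\mid t^{p+2}=1\},\qquad E=\{t^{p+2}\mid t\in C\}$$
have orders $d$ and $e$. The subgroup $S$ of order $s$ in $H$ is generated by $x\mapsto x^{p^m}$. Since $p^m\equiv1\pmod d$, it centralizes $D$, and so $DS$ is abelian.

\begin{lemma}\label{inertia}
Let $\theta\in\irr P$ be non-principal. After replacing $\theta$ by a suitable $C$-conjugate, the following hold.
\begin{description}
\item[(a)] If $P_3\le\ker\theta$, then $I_K(\theta)$ is $H$ or $\{\pm1\}\times H$.
\item[(b)] If $P_3\not\le\ker\theta$, then $\theta(1)=p^n$, $I_C(\theta)=D$ and $S\le I_K(\theta)$.
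\end{description}
Moreover, $I_K(\theta)=DH$ for some $\theta$ as in {\rm(b)}.
\end{lemma}

\begin{proof}
Let $\varepsilon(x)=\exp(2\pi\sqrt{-1}\,\mathrm{Tr}(x)/p)$, where $\mathrm{Tr}:F\to F_p$ is the trace. Then $\varepsilon(x^p)=\varepsilon(x)$, and the characters of the additive group of $F$ are the distinct maps $\varepsilon_u:x\mapsto\varepsilon(ux)$ for $u\in F$. In particular, $h\in H$ fixes $\varepsilon_u$ whenever it fixes $u$.

Let $i$ be maximal with $P_i\not\le\ker\theta$. As $P_i/P_{i+1}$ is central in $P/P_{i+1}$, the restriction of $\theta$ to $P_i$ is $\theta(1)\varepsilon_u$ for some $u\neq0$. Conjugation by $t\in C$ replaces $u$ by $ut^{-w}$, where $w=1$, $p+1$ or $p+2$ according as $i=1$, $2$ or $3$. Thus $t^w=1$ for all $t\in I_C(\theta)$.

\smallskip
\emph{Case $i=1$.} Here $I_C(\theta)=1$ and we may take $u=1$. Then $\theta=\varepsilon_1$ is $H$-invariant, so $I_K(\theta)=H$.

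\smallskip
\emph{Case $i=2$.} Since $n$ is odd, $\gcd(p+1,p^n-1)=2$. Hence $I_C(\theta)\le\{\pm1\}$, and $u$ may be multiplied by any non-zero square. A non-square of $F_p$ remains a non-square in $F$, so we may take $u\in F_p$. It now suffices to show that $\theta(g^h)=\theta(g)$ for all $g=(x,y,z)\in P$ and $h\in H$. By~\eqref{comm1}, the commutator $[g,(v,0,0)]$ acts as the scalar
$$\varepsilon\bigl(2u(xv^p-x^pv)\bigr)=\varepsilon\bigl(2u(x-x^{p^2})v^p\bigr).$$
If $x\notin F_p$, then $x\neq x^{p^2}$, because $n$ is odd, and this scalar differs from $1$ for some $v\in F$. So $\theta(g)=0$ by Lemma~\ref{vanish}, and likewise $\theta(g^h)=0$. If $x\in F_p$, then $g=(0,y,z)(x,0,0)$ gives $\theta(g)=\varepsilon(uy)\,\theta((x,0,0))$, and this value is unchanged when $g$ is replaced by $g^h=(x,y^h,z^h)$. This proves~(a).

\smallskip
\emph{Case $i=3$.} Let $g=(x,y,z)\notin P_3$. By~\eqref{comm2}, $[g,(0,v,0)]=(0,0,xv)$, and $[g,(v,0,0)]=(0,0,-yv)$ if $x=0$. So every element of $P_3$ has the form $[g,g']$, and $\theta(g)=0$ by Lemma~\ref{vanish}. Thus $\theta$ vanishes outside $P_3$. It follows that $\theta(1)^2=|P:P_3|=p^{2n}$ and that $I_K(\theta)=I_K(\varepsilon_u)$; in particular $I_C(\theta)=D$. Since $u$ may be multiplied by any element of $E$, we may take $u\in D$, and then $S$ fixes $u$. This proves~(b). Finally, if $\theta$ lies over the character $\varepsilon_1$ of $P_3$, then $I_K(\theta)=DH$.
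\end{proof}

\section{Number theoretic considerations}\label{numbers}

\begin{lemma}\label{arith}
For all positive integers $a,b,c$, there are $p,m,s$ satisfying the hypotheses of Section~$\ref{construction}$ with $|\pi(s)|=a$, $|\pi(m)|=c$ and $|\pi(d)|\ge b$.
\end{lemma}

\begin{proof}
Take $a+c$ distinct primes congruent to $7$ modulo $8$. Let $s$ be the product of $a$ of them, let $m$ be the $b$-th power of the product of the others, and let $n=ms$. Modulo each of these primes, $2$ is a square and $-1$ is not. So $n$ is coprime to $2^k+1$ for every $k$. If $j$ divides $n$, then $j$ is odd, so that $(2^{kj}+1)/(2^k+1)$ is an integer congruent to $j$ modulo $2^k+1$. Therefore
\begin{equation}\label{coprime}
\frac{2^{kj}+1}{2^k+1}\ \text{ is coprime to }\ 2^k+1\qquad(j\mid n).
\end{equation}
Put $d_0=2^m+1$ and $N=(2^n+1)/d_0$. Fix $r\in\pi(m)$. By~\eqref{coprime}, $2^k+1$ gains a new prime divisor at each step of the chain $k=1,r,\dots,r^b$ of divisors of $m$. Hence $|\pi(d_0)|\ge b$.

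Again by~\eqref{coprime}, the odd numbers $d_0$ and $nN$ are coprime. By the Chinese remainder theorem and Dirichlet's theorem, there is a prime $p$ with
$$p\equiv1\pmod4,\qquad p\equiv-2\pmod{d_0^2},\qquad p\equiv-1\pmod{nN}.$$
Since $n$ is odd, $p^n-1\equiv-(2^n+1)=-d_0N$ modulo $p+2$. As $d_0$ divides $p+2$ and $p+2\equiv1\pmod N$, we obtain $d=\gcd(p+2,d_0N)=d_0$.

It remains to check~\eqref{condition}. First, $p(p^n-1)\equiv2\pmod n$. Second, $de=p^n-1\equiv-dN\pmod{d^2}$, so $e\equiv-N\pmod d$ is coprime to $d$. Third, $p\equiv-2$ has order $m$ modulo $d=2^m+1$, because $(-2)^m-1=-d$, while $0<|(-2)^k-1|<d$ for $0<k<m$.
\end{proof}

\section{Main results}\label{main}

\begin{proof}[Proof of Theorem~A]
Choose $p,m,s$ by Lemma~\ref{arith}, and let $G=P\rtimes K$ be the group of Section~\ref{construction}. Let $\chi\in\irr{G|\theta}$, where $\theta\in\irr P$ is chosen within its $C$-orbit as in Lemma~\ref{inertia} if it is non-principal. Write $I=I_K(\theta)$. By Lemma~\ref{degrees}, $\chi(1)=\theta(1)|K:I|\psi(1)$ with $\psi\in\irr I$, and every $\psi$ occurs.

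\medskip
{\bf (I)} \emph{$\theta=1_P$.} Here $\chi(1)$ divides $|K:C|=n$ by Ito's theorem. The degree $n$ occurs, since a faithful linear character of $C$ induces irreducibly to $K$.

\medskip
{\bf (II)} \emph{$\theta\neq1_P$ and $P_3\le\ker\theta$.} By Lemma~\ref{inertia}(a), $I$ is abelian, and $\chi(1)$ is $\theta(1)(p^n-1)$ or half of this number. As $4$ divides $p^n-1$, we have $\pi(\chi(1))\subseteq\pi(p(p^n-1))$, with equality if $\theta$ is non-linear. Such a $\theta$ exists, since $P/P_3$ is non-abelian.

\medskip
{\bf (III)} \emph{$P_3\not\le\ker\theta$.} By Lemma~\ref{inertia}(b), $I/D$ embeds in the cyclic group $K/C$, so $DS$ is an abelian normal subgroup of $I$. By Ito's theorem $\psi(1)$ divides $|I:DS|$, and hence $\chi(1)$ divides $p^n|K:DS|=p^nem$. The degree $p^nem$ occurs. Indeed, take $\theta$ with $I=DH$, and take $\psi$ over a faithful linear character of $D$. The $H$-orbit of this linear character has length $m$ by~\eqref{condition}, so $m$ divides $\psi(1)$.

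\medskip
The sets $\pi(s)$, $\pi(m)$, $\pi(pe)$, $\pi(d)$ are non-empty and pairwise disjoint. By (I), (III) and (II), the graph $\Delta=\Delta(G)$ is the union of the three complete graphs on
$$\pi(s)\cup\pi(m),\qquad \pi(m)\cup\pi(pe),\qquad \pi(pe)\cup\pi(d),$$
as in Figure~\ref{figure1}. So $\Delta$ has diameter three. By (I) and (II), the components of $\Delta(G/\gamma_3(P))=\Delta(G/P_3)$ are $\pi_0=\pi(s)\cup\pi(m)$ and $\pi_1=\pi(pe)\cup\pi(d)$. Therefore $\alpha_\Delta=\pi(s)$, $\beta_\Delta=\pi(m)$ and $\delta_\Delta=\pi(d)$, and these sets have the required sizes.
\end{proof}

\begin{figure}[!ht]
\begin{tikzpicture}[block/.style={draw,thick,minimum width=1.4cm,minimum height=.8cm}]
\node[block,label=below:$\alpha_\Delta$] (A) at (0,0) {$\pi(s)$};
\node[block,label=below:$\beta_\Delta$] (B) at (2.6,0) {$\pi(m)$};
\node[block,label=below:$\gamma_\Delta$] (C) at (5.2,0) {$\pi(pe)$};
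\node[block,label=below:$\delta_\Delta$] (D) at (7.8,0) {$\pi(d)$};
\draw[thick] (A)--(B);
\draw[thick] (B)--(C);
\draw[thick] (C)--(D);
\end{tikzpicture}
\caption{The graph $\Delta(G)$. Boxes are cliques, and consecutive boxes are completely joined.}\label{figure1}
\end{figure}

We turn to Theorem~B. From now on, $G$ is any solvable group for which $\Delta=\Delta(G)$ has diameter three, and $P,p,\pi_0,\pi_1$ are as in Section~\ref{sec:intro}. Write $G=P\rtimes K$, where $K$ is a $p$-complement. We use the following published facts.
\begin{description}
\item[(1)] We have $\pi_0=\pi(|G:\mathrm F_2(G)|)$, where $\mathrm F_2(G)$ is the second Fitting subgroup. The section $M=P'/\gamma_3(P)$ can be identified with the additive group of a field, of order $p^n$ say, on which $K$ acts by semilinear maps~\cite[Theorem~A and Remark~4.4]{CDPS}.
\item[(2)] A solvable group with no irreducible character degree divisible by the prime $r$ has a normal Sylow $r$-subgroup~\cite[Corollary~12.34]{isaacs}.
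\item[(3)] If $A$ acts coprimely on a $p$-group $Q$ and fixes an irreducible character $\mu$ of an $A$-invariant normal subgroup, then $A$ fixes some member of $\irr{Q|\mu}$~\cite[Theorem~13.28]{isaacs}.
\item[(4)] For every odd $k>1$, there is a prime modulo which $p$ has order $k$~\cite{zsigmondy}.
\end{description}

\begin{proof}[Proof of Theorem~B]
For $r\in\pi_0$, let $\nu_r$ be the number of Sylow $r$-subgroups of $K$. Then $\nu_r>1$ by~(1), since a normal Sylow $r$-subgroup of $K$ would lie in $\mathrm F_2(G)$.

\medskip
{\bf (I)} \emph{Let $\theta\in\irr P$ be non-linear and let $r\in\pi_0$. Suppose that $r\in\alpha_\Delta$ or that $\gamma_3(P)\le\ker\theta$. Then $I_K(\theta)$ contains exactly one Sylow $r$-subgroup of $K$, and $p\nu_r$ divides every degree in $\irr{G|\theta}$.}

These degrees are divisible by $p$, and so under either hypothesis none is divisible by $r$. By Lemma~\ref{degrees} and~(2), $I_K(\theta)$ contains a Sylow $r$-subgroup $R$ of $K$ as a normal subgroup. Hence $\nu_r=|K:\mathrm N_K(R)|$ divides $|K:I_K(\theta)|$, as required.

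\medskip
{\bf (II)} \emph{Every $r\in\pi_0$ is odd, and $\nu_r=(p^n-1)/(p^{n/k_r}-1)$ for some power $k_r>1$ of $r$ dividing $n$.}

Let $\mu\in\irr M$ be non-principal. By~(3), some irreducible character $\theta$ of $P/\gamma_3(P)$ over $\mu$ is $I_K(\mu)$-invariant. This $\theta$ is non-linear and restricts to a multiple of $\mu$, so $I_K(\theta)=I_K(\mu)$. By~(I), $\mu$ is fixed by exactly one Sylow $r$-subgroup of $K$. Each Sylow $r$-subgroup $R$ fixes $|M:[M,R]|=|\cent MR|$ characters of $M$, and therefore
$$p^n-1=\nu_r\,(|\cent MR|-1).$$
Thus $R$ acts non-trivially on $M$ and fixes a non-zero vector. Rescale so that this vector is $1$. Then $R$ induces a group of field automorphisms, of order $k_r>1$ say, and $|\cent MR|=p^{n/k_r}$. This gives the formula. If $r=2$, then $p$ is odd and $\nu_2$ is a sum of $k_2$ odd numbers. So $\nu_2$ is even, contradicting Sylow's theorem.

\medskip
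{\bf (III)} \emph{If $r\in\alpha_\Delta$, then $\pi(p\nu_r)\subseteq\gamma_\Delta$.}

Applying~(I) to a non-linear character of $P/\gamma_3(P)$ gives $\pi(p\nu_r)\subseteq\pi_1$. Since $\Delta$ is connected, some $\chi\in\irr G$ has degree divisible by a prime $t\in\pi_0$ and by a prime in $\pi_1$. Then $\gamma_3(P)\not\le\ker\chi$, so $\chi$ lies over a non-linear character of $P$. By~(I), $p\nu_r$ divides $\chi(1)$. Hence every prime in $\pi(p\nu_r)$ is adjacent to $t$.

\medskip
Finally, for each of the $2^{|\beta_\Delta|}(2^{|\alpha_\Delta|}-1)$ subsets $T$ of $\pi_0$ that meet $\alpha_\Delta$, let $n_T$ be the $T$-part of $n$. By~(II), the numbers $n_T$ are distinct, odd and greater than $1$. By~(4), there is a prime $\ell_T$ modulo which $p$ has order $n_T$. If $r\in T\cap\alpha_\Delta$, then $n_T$ divides $n$ but not $n/k_r$, so $\ell_T$ divides $\nu_r$. By~(III), the distinct primes $\ell_T$, together with $p$, all lie in $\gamma_\Delta$.
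\end{proof}

\end{document}
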